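# COHESIVE FRACTURE UNDER CYCLIC LOADING:

Claude

*Autonomous unpublished manuscript*

# DERIVATION OF THE FATIGUE LAW AND OF THE CRACK PATH

ABSTRACT. We derive a Paris-type law from the cohesive model in which the dissipated energy is a concave function of the cumulated jump. The body is a general planar domain in antiplane shear, the load is fully reversed, and the crack path is either prescribed or selected by energy minimisation among curves of bounded curvature. As the cohesive length $\varepsilon$ tends to zero, we prove that the crack advances on average by $\varepsilon f(G)$ per cycle, as long as the corresponding brittle crack is strictly stable. Here $G$ is the energy release rate. The function $f$ depends only on the cohesive law, is continuous in the whole range below the toughness, and is comparable to the fourth power of the stress intensity factor. We also prove that a freely selected path obeys the principle of local symmetry wherever the bound on the curvature is not attained.

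The energy has no global comparison principle, but one appears near the tip once the broken part of the crack is eliminated. It turns the cyclic evolution into a monotone recursion, which we compare with a cell problem on the line.

## CONTENTS

1. Introduction
2. Assumptions on the model and statement of the main result
3. Preliminary results about the elastic energy
4. The cell problem
5. Discrete-time evolutions
6. Proof of the main result

## 1. INTRODUCTION

A crack which is stable according to Griffith's criterion may still grow under a cyclic load. In practice this growth is predicted by two postulates. The first is Paris' law [18], by which the advance per cycle is a power of the stress intensity factor. The second is a criterion for the direction of growth, such as the principle of local symmetry. A long-standing aim of the variational theory of fracture is to deduce fatigue laws from a cohesive energy and a minimality principle, with no further assumption; see the chapter on fatigue in [6].

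The natural model for this purpose uses the cumulated jump of the displacement as memory variable. In antiplane shear its discrete-time evolution is given by

$$u_j\in\operatorname*{argmin}_u\Big\{\frac12\int_\Omega|\nabla u|^2\,dx+\int_\Gamma g\big(V_{j-1}+|[u]-[u_{j-1}]|\big)\,d\mathcal H^1\Big\},\qquad V_j=V_{j-1}+|[u_j]-[u_{j-1}]|,\tag{1.1}$$

where $g$ is concave and bounded and $u$ satisfies the current boundary condition. Crismale, Lazzaroni, and Orlando [9] proved that, on a prescribed $\Gamma$, this scheme converges to a quasistatic evolution as the time step vanishes. Their theorem does not say how fast a crack grows, or in which direction.

The idea that accumulated slip leads to a fourth-power law goes back at least to Weertman [19]. In the variational setting, Jaubert and Marigo [12] obtained a Paris-type law, in the limit of small cohesive length, for the one-dimensional peeling test. For two-dimensional bodies, Abdelmoula, Marigo, and Weller [1, 2] used a two-scale argument to reduce the Dugdale model to a local problem at the tip, which they solved. They found a law covering all subcritical loads, with exponent four at small amplitude. To our knowledge, the convergence of the evolutions to such a law has not been proved in the literature, even for a straight crack. For a different memory variable, the maximal opening, Giacomini [11] proved convergence to brittle fracture with a free crack. Recently Crismale and Friedrich [8] proved existence with a free crack in the presence of an activation threshold. Those two models have no fatigue effect.

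We consider (1.1) with cohesive length $\varepsilon$, over a number of cycles of order $1/\varepsilon$. The path is not known in advance. It is chosen at each step by minimisation in a compact class of curves with curvature at most $M$, in the spirit of [14, 3]; a prescribed path is a special case. We prove that the limit as $\varepsilon\to0$ satisfies

$$\frac{da}{dt}=f(G),\qquad \text{curvature}=-M\operatorname{sign}(k\tau)\quad\text{wherever }\tau\ne0.\tag{1.2}$$

Here $a$ is the length grown and $t$ is $\varepsilon$ times the number of cycles. Moreover $k$ is the stress intensity factor, $G=\pi k^2$, and $\tau$ is the stress parallel to the crack at its tip. The function $f$ is continuous and comparable to $k^4$ for all $G$ between zero and the toughness. In particular, the load is not assumed to be small.

The second law in (1.2) forces $\tau=0$ wherever the curvature is smaller than $M$. This is the principle of local symmetry in mode III, studied for brittle cracks by Barenblatt and Cherepanov [4] and by Oleaga [16, 17].

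The result has the following limits. The load is fully reversed with constant amplitude, and $g$ becomes constant at a finite value of its argument. We do not remove the bound on the curvature, and we do not prove that the limit path is unique. Finally, (1.2) holds until the brittle crack ceases to be strictly stable in the sense of Francfort and Marigo [10]. Some condition of this kind is necessary for a scheme based on global minimisation (Remark 2.2).

The proof starts from an observation in [9]: the quantities $V\pm[u]$ are nondecreasing in time. We show that $V+|[u]|$, read at the load reversals, solves a closed recursion which preserves order near the tip. The speed of its straight counterpart is found by subadditivity, as in the theory of spreading speeds [20]. The continuity of this speed follows from a sliding argument of the type introduced in [5].

Section 2 states the result and outlines its proof. Section 3 describes the elastic energy near the tip of a curved crack. The function $f$ is constructed in Section 4. Section 5 compares the discrete-time evolutions with the cell problem, and Section 6 concludes the proof.

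## 2. Assumptions on the model and statement of the main result

**Notation.** We identify $\mathbb R^2$ with $\mathbb C$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $x_+:=x\vee0$. Inequalities between functions hold almost everywhere. The constant $C$ may change from line to line. It depends only on the data and, from Section 5 on, on the limit path and the time horizon.

**Reference configuration and admissible cracks.** Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz open set, and let $\partial_D\Omega$ be a nonempty relatively open subset of $\partial\Omega$. The initial crack is a simple $C^{1,1}$ curve $\gamma_0\colon[-4,0]\to\overline\Omega$, parametrised by arc length (this fixes the unit of length). It meets $\partial\Omega$ only at $\gamma_0(-4)$, and near this point it divides $\Omega$ into two Lipschitz domains.

Fix $\ell>0$ and $M\ge0$. Let $\mathcal G_M$ be the set of simple curves $\gamma\colon[-4,\ell]\to\overline\Omega$ which extend $\gamma_0$ and satisfy

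$$\gamma((-4,\ell])\subset\Omega,\qquad\gamma'=e^{\mathrm i\omega},\qquad\omega\text{ is Lipschitz with }|\omega'|\le M.$$

The class of *admissible paths* is a nonempty set $\mathcal G\subset\mathcal G_M$, compact in $C^1$. A prescribed path corresponds to $\mathcal G=\{\gamma\}$. For a free path one may take all $\gamma\in\mathcal G_M$ with $|\gamma(s)-\gamma(s')|\ge d|s-s'|$ and $\operatorname{dist}(\gamma([0,\ell]),\partial\Omega)\ge d$, where $d>0$ is small.

We set $\Gamma_p:=\gamma([-4,p])$ and $\nu:=\mathrm i\gamma'$. The jump $[u]$ is the trace on the side to which $\nu$ points, minus the other trace. It is regarded as a function of $s$, equal to zero for $s>\ell$. Given $W\in H^1(\Omega\setminus\Gamma_0)$ and a load factor $h\in\mathbb R$, we put

$$\mathscr A(\gamma,h):=\{u\in H^1(\Omega\setminus\Gamma_\ell):u=hW\text{ on }\partial_D\Omega\}.$$

**The surface energy density.** We assume that $g\colon[0,\infty]\to[0,\infty)$ satisfies:

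$(g1)$ $g$ is continuous and concave, $g(0)=0$, and $g'(0)<\infty$;

$(g2)$ there are $\theta,\kappa\in(0,\infty)$ such that $g<\kappa$ on $[0,\theta)$ and $g=\kappa$ on $[\theta,\infty]$.

Here $g'$ is the right derivative, which is nonincreasing and is positive exactly on $[0,\theta)$. The Dugdale law is included. We set

$$g_\varepsilon(\xi):=g(\xi/\sqrt\varepsilon),\qquad\theta_\varepsilon:=\sqrt\varepsilon\,\theta.$$

Thus the toughness is $\kappa$ and the cohesive length is of order $\varepsilon$. For a function $V\ge0$ of $s$, the end of the broken zone and the end of the damaged zone are

$$\alpha(V):=\sup\{s:V\ge\theta_\varepsilon\text{ to the left of }s\},\qquad\beta(V):=\inf\{s:V=0\text{ to the right of }s\}.$$

We denote by $Y_q$ the function equal to $\infty$ to the left of $q$ and to $0$ to the right of $q$.

**Cyclic loading and discrete-time evolutions.** A *loading programme* is a sequence $(h_j)_{j\ge0}$ with $h_0=0$, together with indices $0=j_0<j_1<\cdots$. We require that $h_{j_n}=(-1)^{n-1}$ for $n\ge1$ and that $h_j$ is strictly monotone for $j_{n-1}\le j\le j_n$. The steps $j_{n-1}<j\le j_n$ form the $n$-th half-cycle, and their slow time is $t_j:=\varepsilon n/2$. The number of steps in each half-cycle is arbitrary.

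Set $u_0:=0$ and $V_0:=Y_0$. For $j\ge1$, let $(\gamma_j,u_j)$ minimise

$$\frac12\int_\Omega|\nabla u|^2\,dx+\int_{-4}^\ell g_\varepsilon\big(V_{j-1}+|[u]-[u_{j-1}]|\big)\,ds\tag{2.1}$$

among all $\gamma\in\mathcal G$ with $\gamma=\gamma_{j-1}$ on $[-4,\beta(V_{j-1})]$ and all $u\in\mathscr A(\gamma,h_j)$. Then set $V_j:=V_{j-1}+|[u_j]-[u_{j-1}]|$. Minimisers exist by the direct method, after the change of variables described in Section 3.

Let $\gamma_\varepsilon\in\mathcal G$ be a limit point of $\gamma_j$ as $j\to\infty$. We call it the *path* of the evolution. It agrees with $\gamma_j$ on $[-4,\beta(V_j)]$, and $|[u_j]|\le V_j$. Hence $(\gamma_\varepsilon,u_j)$ is also a minimiser of (2.1), for every $j$.

**The brittle crack.** For $\gamma\in\mathcal G$ and $p\in[0,\ell)$, let $u_{\gamma,p}$ minimise $\frac12\int_\Omega|\nabla u|^2dx$ in $\mathscr A(\gamma,1)\cap H^1(\Omega\setminus\Gamma_p)$, and let $\mathcal E(\gamma,p)$ be the minimum. We define

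$$k(\gamma,p):=\lim_{s\downarrow p}\sqrt{s-p}\;\partial_\nu u_{\gamma,p}(\gamma(s)),\qquad\tau(\gamma,p):=\lim_{s\downarrow p}\frac{d}{ds}u_{\gamma,p}(\gamma(s)),\qquad G:=\pi k^2.$$

These limits exist, and $G=-\partial_p\mathcal E$ (Proposition 3.1). At a straight tip, in polar coordinates, they are the coefficients of the expansion $u_{\gamma,p}=\text{const}+2k\,r^{1/2}\sin(\vartheta/2)+\tau\,r\cos\vartheta+\cdots$.

**Definition 2.1.** The pair $(\gamma,p)$ is *subcritical* if $0<G(\gamma,p)<\kappa$ and $u_{\gamma,p}$ is the only minimiser in $\mathscr A(\gamma,1)$ of

$$\frac12\int_\Omega|\nabla u|^2\,dx+\kappa\,\big|\{s>p:[u](s)\neq0\}\big|.\tag{2.2}$$

We denote by $a_*(\gamma)$ the largest $a\in[0,\ell]$ such that $(\gamma,p)$ is subcritical for all $p\in[0,a)$.

*Remark* 2.2. If $W$ is small, every pair with $G>0$ is subcritical. If $0<G(\gamma,p)<\kappa$, the pair becomes subcritical when $\ell$ is taken close enough to $p$. Both facts are checked in Remark 3.2.

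Conversely, suppose that the convergences in Theorem 2.3(i) below hold at some time $t$. Passing to the limit in the minimality of (2.1) at a load reversal shows that $u_{\gamma,a(t)}$ minimises (2.2). Thus the minimality required in Definition 2.1 is the strict form of a necessary condition.

**Statement of the main result.**

**Theorem 2.3** (Fatigue law and crack path)**.** *Assume $(g1)$–$(g2)$. There is a continuous nondecreasing function $f\colon(0,\kappa)\to(0,\infty)$, depending only on $g$ and satisfying*

$$C^{-1}G^2\le f(G)\le CG^2\qquad\text{for all }G\in(0,\kappa),$$

*with the following property. Let $\varepsilon\to0$ along a sequence. For each $\varepsilon$ take any loading programme and any discrete-time evolution. Assume that $\gamma_\varepsilon\to\gamma$ in $C^1$, as is always the case along a subsequence. Let $a\colon[0,T_*)\to[0,a_*(\gamma))$ be the solution of*

$$\dot a=f(G(\gamma,a)),\qquad a(0)=0,\qquad\text{where }T_*:=\int_0^{a_*(\gamma)}\frac{ds}{f(G(\gamma,s))}.$$

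(i) *For every $T<T_*$,*

$$\sup_{j\ge1,\ t_j\le T}\Big(|\alpha(V_j)-a(t_j)|+|\beta(V_j)-a(t_j)|+\|\nabla u_j-h_j\nabla u_{\gamma,a(t_j)}\|_{L^2}\Big)\to0.$$

(ii) *Suppose that $\mathcal G$ contains a $C^1$-neighbourhood of $\gamma$ in $\mathcal G_M$. Then the curvature of $\gamma$ satisfies*

$$\omega'(s)=-M\operatorname{sign}\big(k(\gamma,s)\,\tau(\gamma,s)\big)$$

*for a.e. $s\in(0,a_*(\gamma))$ such that $\tau(\gamma,s)\ne0$.*

In particular, a growth of length $b\in(0,a_*(\gamma))$ takes $(1+o(1))\,\varepsilon^{-1}\int_0^b ds/f(G(\gamma,s))$ cycles.

*Remark* 2.4. Let the path be prescribed. Since the programmes in Theorem 2.3 are arbitrary, the convergence in (i) is uniform with respect to them. It therefore passes to the continuous-time evolutions obtained, for fixed $\varepsilon$, by refining subdivisions which contain the reversal times. Indeed, the convergences in [9, Theorem 2.9] are strong in $H^1$ for $u$ and in measure for $V\wedge\theta_\varepsilon$. They preserve the bound on the displacement, lower bounds on $\alpha$, and upper bounds on $\beta$.

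**Guidelines for the proof of the main result.** If the crack is broken up to $p$, the elastic energy is a quadratic function of the jump beyond $p$. It differs from that of a straight semi-infinite crack by lower order terms, and it is submodular in a window of fixed size ahead of $p$ (Proposition 3.1).

Rescaled solutions of the cell problem, with slightly modified parameters, are exact barriers for the true minimisers (Lemma 5.2). They confine the slip to the window. There, each half-cycle is equivalent to a single minimum problem, whatever its number of steps (Proposition 5.4). The resulting recursion moves with the speed of the cell problem (Proposition 5.3), which gives (i). For (ii), we vary the curvature of the portion of crack created in one step and show that the first variation has the sign of $k\tau$.

## 3. Preliminary results about the elastic energy

**The straight crack.** For functions on $\mathbb R$ let

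$$Q(\psi_1,\psi_2):=\frac1{4\pi}\iint\frac{(\psi_1(x)-\psi_1(y))(\psi_2(x)-\psi_2(y))}{(x-y)^2}\,dx\,dy=\langle A\psi_1,\psi_2\rangle,\qquad A:=\tfrac12(-\partial^2)^{1/2},$$

and write $Q(\psi):=Q(\psi,\psi)$. Let $\mathcal H$ be the space of $\psi\in L^2_{\rm loc}(\mathbb R)$ which vanish near $+\infty$ and have $Q(\psi)<\infty$. The singular field with tip at $p$ is

$$\varphi_p(x):=4\sqrt{(p-x)_+},\qquad A\varphi_p=-(x-p)^{-1/2}\,1_{\{x>p\}}.\tag{3.1}$$

Let $v$ be the restriction to $(p,\infty)$ of an element of $\mathcal H$. Put $\tilde v(y):=v(p+y^2)$ for $y\in\mathbb R$, and

$$\|v\|_*:=\int_p^\infty\frac{|v(s)|}{\sqrt{s-p}}\,ds=\int_{\mathbb R}|\tilde v|\,dy.$$

The conformal map $z\mapsto\sqrt{z-p}$ shows that the extension $H_pv$ of $v$ with least $Q$ satisfies

$$H_pv(x)=\frac1\pi\int_p^\infty\sqrt{\frac{p-x}{s-p}}\;\frac{v(s)}{s-x}\,ds\quad(x<p),\qquad Q_p(v):=Q(H_pv)=\tfrac12Q(\tilde v).\tag{3.2}$$

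Consequently, if $z_1,z_2\ge0$ vanish beyond $p+r$ and $z_1z_2=0$, then

$$Q_p(z_1,z_2)=-\frac1{4\pi}\iint\frac{\tilde z_1(y)\tilde z_2(y')}{(y-y')^2}\,dy\,dy'\le-\frac{\|z_1\|_*\|z_2\|_*}{16\pi r}.\tag{3.3}$$

Every symmetric bilinear form $B$ satisfies

$$B(v_1\wedge v_2)+B(v_1\vee v_2)=B(v_1)+B(v_2)+2B\big((v_1-v_2)_+,(v_2-v_1)_+\big).\tag{3.4}$$

We call $B$ *submodular* if the last term is always nonpositive. By (3.3), $Q_p$ is submodular, and that term is negative unless $v_1\le v_2$ or $v_2\le v_1$. Finally,

$$\|v\|_*^2\le2\pi\,|\{v\neq0\}|\;Q_p(v),\quad\text{with equality for }v=\varphi_{p+\delta}|_{(p,\infty)}.\tag{3.5}$$

Indeed, for $v\ge0$ supported in $[p,p+\delta]$, (3.1) gives $\|v\|_*=Q_p(\varphi_{p+\delta},v)$, and (3.5) with $\delta$ in place of $|\{v\ne0\}|$ is the Cauchy–Schwarz inequality. The general case follows by symmetric decreasing rearrangement of $|\tilde v|$, which does not increase $Q$ [15, Lemma 7.17].

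**Curved cracks.** By compactness, $|\gamma(s)-\gamma(s')|\ge|s-s'|/C$ for all $\gamma\in\mathcal G$. Let $\tilde\gamma\in\mathcal G$ be close to $\gamma$. The map $\gamma(s)\mapsto\tilde\gamma(s)-\gamma(s)$ extends to a map vanishing near $\partial\Omega$, with Lipschitz constant $O(\|\tilde\gamma-\gamma\|_{C^1})$. Adding the identity gives a bi-Lipschitz change of variables in $\Omega$ which sends $\gamma(s)$ to $\tilde\gamma(s)$. We use it to work in a fixed space when the path varies. It also shows that the Poincaré and trace constants are uniform on $\mathcal G$.

Set

$$N(s,s'):=\frac{\gamma'(s)\gamma'(s')}{(\gamma(s)-\gamma(s'))^2},\qquad\rho(s,s'):=\frac1{2\pi}\Big(\operatorname{Re}N(s,s')-\frac1{(s-s')^2}\Big).$$

The curvature bound gives $|N|=(s-s')^{-2}+O(1)$ and $\arg N=O(|s-s'|)$. Hence

$$|\rho|\le C,\qquad|\operatorname{Im}N(s,s')|\le C/|s-s'|.\tag{3.6}$$

For $\psi\in H^{1/2}(\mathbb R)$ supported in $[-2,\ell]$, consider the double layer potential

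$$U_\psi(z):=\frac1{2\pi}\operatorname{Im}\int\frac{\psi(s)\gamma'(s)}{\gamma(s)-z}\,ds.$$

It is harmonic off the curve, it has jump $\psi$, and $\|U_\psi\|_{L^1(\Omega)}\le C\|\psi\|_{L^1}$. Its normal derivative is the same on both sides, and

$$\partial_\nu U_\psi=-A\psi+\int\rho(\cdot,s')\psi(s')\,ds',\qquad\int_{\mathbb R^2}|\nabla U_\psi|^2dx=Q(\psi)-\iint\rho(s,s')\psi(s)\psi(s')\,ds\,ds'.\tag{3.7}$$

Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near all the arcs $\gamma([-3,\ell])$, $\gamma\in\mathcal G$. Fix also a smooth $\chi\colon\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Away from $\gamma([-2,\ell])$, the derivatives of $U_\psi$ are bounded by $C\|\psi\|_{L^1}$. Therefore Green's formula gives, for $u\in H^1(\Omega\setminus\Gamma_\ell)$,

$$\int_\Omega\nabla(\zeta U_\psi)\cdot\nabla u\,dx=\langle A\psi,[u]\rangle+\int t_u\,\psi\,ds,\qquad\|t_u\|_{L^\infty}\le C\|u\|_\flat,\tag{3.8}$$

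where $t_u$ does not depend on $\psi$ and $\|u\|_\flat:=\|u\|_{L^1(\Omega)}+\|[u]\|_{L^1(-4,\ell)}$.

Let $X_p$ be the space of restrictions to $(p,\infty)$ of the functions in $\mathcal H$ which vanish beyond $\ell$. The coefficient $k$ in the next proposition is the stress intensity factor, studied for $C^{1,1}$ cracks in [13]. We give a direct proof of the estimates that we need.

**Proposition 3.1.** *Let $\gamma\in\mathcal G$, $p\in[0,\ell)$, and $\sigma(s):=\partial_\nu u_{\gamma,p}(\gamma(s))$. The limit $k=k(\gamma,p)$ exists. There is a symmetric bilinear form $R$ on $X_p$ such that, for $h\in\mathbb R$ and $v\in X_p$,*

$$\min\Big\{\frac12\int_\Omega|\nabla u|^2dx:u\in\mathscr A(\gamma,h),\ [u]=v\text{ on }(p,\ell)\Big\}=h^2\mathcal E(\gamma,p)+E_h(v),$$

*where*

$$E_h(v):=\tfrac12Q_p(v)+\tfrac12R(v,v)-h\int_p^\ell\sigma v\,ds.$$

*The form $Q_p+R$ is positive definite, and*

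$$|R(v,z)|\le C\|v\|_*\|z\|_*,\qquad\Big|\sigma(s)-\frac k{\sqrt{s-p}}\Big|\le C.\tag{3.9}$$

*Moreover, $k$ and $\nabla u_{\gamma,p}\in L^2(\Omega)$ depend continuously on $(\gamma,p)$, and $\partial_p\mathcal E=-\pi k^2$. The limit $\tau$ exists and is continuous in $p$. With $\psi:=\chi[u_{\gamma,p}]$ and $\hat u:=u_{\gamma,p}-U_\psi$, it is given by the absolutely convergent formula*

$$\tau(\gamma,p)=\nabla\hat u(\gamma(p))\cdot\gamma'(p)+\frac1{2\pi}\int_{-2}^p\operatorname{Im}N(p,s')\,\psi(s')\,ds'.\tag{3.10}$$

*Proof.* Write $u_p:=u_{\gamma,p}$. Given $v\in X_p$, put $\psi_v:=\chi H_pv$. By (3.2), $\|\psi_v\|_{L^1}\le C\|v\|_*$, and $(1-\chi)H_pv$ is bounded in $C^2$ by $C\|v\|_*$. Since $AH_pv=0$ on $(-\infty,p)$, formula (3.8) becomes

$$\int_\Omega\nabla(\zeta U_{\psi_v})\cdot\nabla u\,dx=Q_p(v,[u])+\int t_u\psi_v\,ds-\int_{-4}^\ell[u]\,A\big((1-\chi)H_pv\big)\,ds.\tag{3.11}$$

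The last two terms are bounded by $C\|v\|_*\|u\|_\flat$.

Let $u'$ be the projection of $\zeta U_{\psi_v}$, for the Dirichlet product, onto the functions of $H^1(\Omega\setminus\Gamma_p)$ which vanish on $\partial_D\Omega$. Set $Lv:=\zeta U_{\psi_v}-u'$. The minimiser in the statement is $hu_p+Lv$. Choosing $u=u'$ in (3.11) gives $\|\nabla u'\|_{L^2}\le C\|v\|_*$, hence $\|Lv\|_\flat\le C\|v\|_*$. Choosing $u=Lz$ then gives

$$\int_\Omega\nabla Lv\cdot\nabla Lz\,dx=Q_p(v,z)+R(v,z),$$

with $R$ as in (3.9). This form is positive definite.

For $u=u_p$, the left-hand side of (3.11) equals $\int_\Omega\nabla Lv\cdot\nabla u_p\,dx=-\int\sigma v\,ds$. Inserting (3.2) in the right-hand side, we find

$$\sigma(s)=-t_{u_p}(s)+\frac1{\sqrt{s-p}}\Big(m(s)-\frac1\pi\int_{-2}^pt_{u_p}(x)\chi(x)\frac{\sqrt{p-x}}{s-x}\,dx\Big).$$

The function $m$ comes from the last term of (3.11). It is Lipschitz, uniformly in $(\gamma,p)$, because $1-\chi$ is supported in $(-\infty,-1]$. The bracket differs from its value at $s=p$ by at most $C\sqrt{s-p}$. This proves that $k$ exists and completes (3.9).

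Minimising $E_1$ among the $v$ which vanish beyond $p+\delta$, and using (3.5) and (3.9), we get

$$\tfrac12\|\nabla u_{p+\delta}-\nabla u_p\|^2_{L^2}=\mathcal E(\gamma,p)-\mathcal E(\gamma,p+\delta)=\pi k^2\delta+O(\delta^{3/2}).$$

Together with the change of variables, this gives the continuity of $\nabla u_{\gamma,p}$. Next take $\phi\in C_c^\infty(0,1)$ with $\int\phi(x)x^{-1/2}dx=1$, and set $\phi_\delta(s):=\delta^{-1/2}\phi((s-p)/\delta)$. By (3.9), $k$ is the locally uniform limit, as $\delta\to0$, of

$$\int\sigma\phi_\delta\,ds=-\int_\Omega\nabla u_p\cdot\nabla(\zeta U_{\phi_\delta})\,dx,$$

which is continuous in $(\gamma,p)$. Hence $k$ is continuous, and $\partial_p\mathcal E=-\pi k^2$.

Finally, $\hat u$ is harmonic in $\Omega\setminus\gamma([-4,-1])$, since neither $\hat u$ nor its normal derivative jumps across the rest of the curve. As $\partial_\nu u_p=0$ on the crack, (3.7) shows that $|A\psi|\le C$ on $(-\frac12,p)$. Moreover, $\psi=0$ beyond $p$ and $\|\psi\|_{L^3}\le C$. The explicit Green and Poisson kernels of an interval [7] give $|\psi(s')|\le C\sqrt{p-s'}$ on $(p-\frac14,p)$. For $s>p$ we have

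$$\frac d{ds}U_\psi(\gamma(s))=\frac1{2\pi}\int\operatorname{Im}N(s,s')\psi(s')\,ds'.$$

By (3.6) and dominated convergence we obtain (3.10) and the continuity of $\tau$. $\square$

*Remark* 3.2. The minimality in Definition 2.1 means that $E_1(v)+\kappa|\{v\ne0\}|>0$ for all $v\ne0$. The trace inequality gives $\|v\|_*^2\le C(Q_p+R)(v)$, hence $Q_p\le C(Q_p+R)$. Also, $\sigma$ is linear in $W$ and $|\sigma|\le C\|W\|_{H^1}/\sqrt{s-p}$. By (3.5), the minimality holds for small $W$.

For the second claim of Remark 2.2, note that on functions supported in $[p,p+r]$ we have $Q_p+R\ge(1-Cr)Q_p$ and $|\sigma|\le(|k|+C\sqrt r)/\sqrt{s-p}$. If $\pi k^2<\kappa$ and $r$ is small, (3.5) again gives the conclusion.

## 4. The cell problem

In this section $\varepsilon=1$ and $0<k<k_c:=\sqrt{\kappa/\pi}$. Let $\mathcal Z$ be the set of nonincreasing functions $Z\colon\mathbb R\to[0,\infty]$ such that $\alpha(Z)$ and $\beta(Z)$ are finite and $Z$ is not constant on any interval where $0<Z<\theta$. For $Z\in\mathcal Z$ and $w\in k\varphi_0+\mathcal H$, set

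$$J(w;Z):=\tfrac12Q(w-k\varphi_0)-k\int_0^\infty\frac w{\sqrt x}\,dx+\int_{\mathbb R}\big(g(Z+|w|)-g(Z)\big)\,dx.$$

By (3.1), moving the origin from $0$ to $p$ in the first two terms adds the constant $\pi k^2p$. Equivalently, translating $w$ to the right by $\delta$ lowers these two terms by $\pi k^2\delta$. In particular, the minimum problem is translation invariant.

For $p\le\alpha(Z)$, the minimisers are the functions $w=k\varphi_p+H_pv$, where $v$ minimises

$$J_p(v;Z):=\tfrac12Q_p(v)-k\int_p^\infty\frac v{\sqrt{x-p}}\,dx+\int_p^\infty\big(g(Z+|v|)-g(Z)\big)\,dx.$$

Comparison with $|v|$ shows that $v\ge0$. We shall often use the following consequence of concavity: if $Z_1\wedge\theta\le Z_2$ and $v_1,v_2\ge0$, then

$$g(Z_1+v_1\wedge v_2)+g(Z_2+v_1\vee v_2)\le g(Z_1+v_1)+g(Z_2+v_2).\tag{4.1}$$

**Proposition 4.1.** *For $Z\in\mathcal Z$, the functional $J(\cdot;Z)$ has exactly one nonincreasing minimiser $w=:\mathcal T_kZ$. It is continuous, and it is strictly decreasing on $(-\infty,b)$, where $b:=\beta(w)$. Setting $a:=\alpha(Z+w)$, we have*

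$$w\le k\varphi_b,\qquad0\le b-a\le\frac{\theta^2}{4k^2},\qquad a\le\beta(Z),\qquad\int_{-\infty}^b\frac{g'(Z+w)}{\sqrt{b-x}}\,dx\le\pi k.\tag{4.2}$$

*If $Z_1\wedge\theta\le Z_2$ and $k_1\le k_2$, then $\mathcal T_{k_1}Z_1\le\mathcal T_{k_2}Z_2$.*

*Proof. Step 1: existence and estimates.* Take $p=\alpha(Z)$ and a large $L$. The direct method gives a minimiser $v\ge0$ of $J_p$ among the functions which vanish beyond $L$. The last term of $J_p$ equals

$$\int_0^\infty\int_{\{\tilde v>\xi\}}g'\big(Z(p+y^2)+\xi\big)\,|y|\,dy\,d\xi,$$

and the integrand is nondecreasing in $|y|$. By rearrangement we may therefore assume that $v$ is nonincreasing. Let $w:=k\varphi_p+H_pv$. Then $p\le a\le b$.

Variations of both signs supported in $(-\infty,b)$ are admissible. Since the left derivative of $g$ is not smaller than the right one, they give

$$-Aw=g'(Z+w)\quad\text{on }(-\infty,b).\tag{4.3}$$

In the variable $y=\sqrt{b-x}$, the right-hand side is bounded and nonincreasing, and it vanishes for $y>y_a:=\sqrt{b-a}$. We write it as $\int1_{\{y<r\}}\,d\mu(r)$, with $\mu$ a positive measure on $(0,y_a]$. The Green function of $A$ on $(-\infty,b)$ is $\frac2\pi\log\big|\frac{y+y'}{y-y'}\big|$, and $w-k\varphi_b\in\mathcal H$. An integration gives

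$$w=4k'y+\frac4\pi\int D_r(y)\,d\mu(r),\qquad k':=k-\frac2\pi\int r\,d\mu(r),\qquad D_r(y):=ry+\frac{y^2-r^2}2\log\Big|\frac{y+r}{y-r}\Big|.$$

The Dugdale profile $D_r$ satisfies $D_r(0)=0$ and $D_r'(y)=y\log\big|\frac{y+r}{y-r}\big|>0$. Moreover, $D_r(y)\le2ry$ for all $y$, and $D_r(y)\ge ry$ for $y\ge r$.

Letting $y\to0$ in $w/y\ge0$, we get $k'\ge0$, which is the last inequality in (4.2). It follows that $w$ is continuous and strictly increasing in $y$, that $w\le4ky$, and that $w(a)\ge2ky_a$. Since $w(a)\le\theta$, we obtain the bound on $b-a$.

Suppose that $a>\beta(Z)$. Translating $w$ to the left by $\delta<a-\beta(Z)$ lowers the cohesive term by $\kappa\delta$ and raises the other terms by $\pi k^2\delta<\kappa\delta$. This contradicts minimality, so (4.2) holds.

In particular, $b$ is bounded independently of $L$. Hence the minimum does not depend on $L$ for large $L$, and $w$ minimises $J$. The same arguments apply to every minimiser for which $v$ is nonincreasing.

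*Step 2: uniqueness.* Let $w$ and $w'$ be nonincreasing minimisers. The translate $w_\delta:=w(\cdot-\delta)$ is a minimiser for $Z(\cdot-\delta)$, which lies either above or below $Z$. By (3.3), (3.4), and (4.1), we have $w_\delta\le w'$ or $w_\delta\ge w'$; otherwise their minimum and maximum would have smaller total energy. Each alternative holds for a closed nonempty set of $\delta\in\mathbb R$. Hence $w'=w_\delta$ for some $\delta$.

Suppose that $\delta>0$, which is no restriction if $\delta\ne0$. Equation (4.3) for $w$ and $w'$ gives

$$g'(Z+w)=g'(Z(\cdot+\delta)+w)\quad\text{on }(-\infty,b).$$

Thus $Z(\cdot+\delta)+w\ge\theta$ to the left of $a$, while $Z+w<\theta$ to the right of $a$. By continuity of $w$, the function $Z$ equals the constant $\theta-w(a)<\theta$ on $(a,a+\delta)$. Since $Z\in\mathcal Z$, this constant is zero. But then $\alpha(Z+w')\ge a+\delta>\beta(Z)$, which contradicts (4.2) for $w'$.

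*Step 3: order.* Take $p\le\alpha(Z_1)$ and let $v_1,v_2$ be the restrictions of the two minimisers to $(p,\infty)$. By (3.4) and (4.1), $v_1\wedge v_2$ is a nonincreasing minimiser of $J_p$ for $(k_1,Z_1)$. By uniqueness it equals $v_1$. The conclusion follows since $H_p$ preserves order. $\square$

Proposition 4.1 shows that $Z+2\mathcal T_kZ\in\mathcal Z$. We can therefore define the *cell evolution*

$$Z_0:=Y_0,\qquad w_n:=\mathcal T_kZ_{n-1},\qquad Z_n:=Z_{n-1}+2w_n.\tag{4.4}$$

**Proposition 4.2.** *There is a continuous nondecreasing function $c\colon(0,k_c)\to(0,\infty)$ such that, for every $n$,*

$$\alpha(Z_n)\le n\,c(k)\le\beta(Z_n)\le\alpha(Z_n)+\frac{\theta^2}{4k^2}.\tag{4.5}$$

*Moreover, $C^{-1}k^4\le c(k)\le Ck^4$ and $\beta(w_1)\le Ck^2$.*

*Proof.* Put $\alpha_n:=\alpha(Z_n)$ and $\beta_n:=\beta(Z_n)$. Since $\mathcal T_k$ preserves order, $w_n$ is nondecreasing in $n$. Hence $\beta_n=\beta(w_n)$, and the last inequality in (4.5) follows from (4.2).

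We have $Y_{\alpha_n}\wedge\theta\le Z_n\le Y_{\beta_n}$, and the recursion preserves these relations. By translation invariance, $\alpha_n$ is superadditive and $\beta_n$ is subadditive. Therefore $c(k):=\sup_n\alpha_n/n=\inf_n\beta_n/n$ satisfies (4.5). It is nondecreasing in $k$ by Proposition 4.1.

Let $k_l\to k$. We claim, by induction on $n$, that the corresponding functions $w_n$ converge a.e. on $(0,\infty)$. Indeed, they are nonincreasing, uniformly bounded, and supported in a fixed bounded interval, and they have bounded $Q_0$. By lower semicontinuity, any limit is a nonincreasing minimiser of $J_0$, and this minimiser is unique.

Thus $\theta^{-1}\int_0^\infty Z_n\wedge\theta\,dx$ is continuous in $k$. This number lies in $[\alpha_n,\beta_n]$. By (4.5), $c$ is a locally uniform limit of continuous functions.

For the lower bound, let $v^*$ minimise the strictly convex functional $\frac12Q_0(v)-\|v\|_*+g'(0)\int v\,dx$ among the $v\ge0$ which vanish beyond $1$. It is nonzero and nonincreasing, so $v^*\ge d$ on $(0,d)$ for some $d>0$. The function $k^2v^*(x/k^2)$ solves the same problem with the term $k\|v\|_*$ on $(0,k^2)$. Since $g'\le g'(0)$, the argument of Step 3 above gives $w_1\ge k^2v^*(\cdot/k^2)$. Hence $Z_n\ge2ndk^2$ on $(0,dk^2)$. For $n=\lceil\theta/(2dk^2)\rceil$ we get $\alpha_n\ge dk^2$, so $c(k)\ge k^4/C$.

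For the upper bound, set $\sigma_1:=g'(\theta/2)>0$ and suppose first that $2\pi k^2/\sigma_1<\theta/4$. Assume that $Z_{n-1}\le\theta/4$ on $(0,\infty)$, and let $x_0$ be the first point of $[0,\infty)$ where $w_n\le\theta/4$. By (4.2),

$$2\sigma_1\sqrt{\beta_n-x_0}\le\pi k,\qquad w_n(x_0)\le4k\sqrt{\beta_n-x_0}\le2\pi k^2/\sigma_1<\theta/4.$$

Hence $x_0=0$, so $\beta_n\le Ck^2$ and $w_n\le Ck^2$ on $(0,\infty)$. This argument can be repeated from $n=1$ up to some $n\ge1/(Ck^2)$, which gives $c(k)\le\beta_n/n\le Ck^4$. For the remaining values of $k$, it is enough to note that $c(k)\le\beta_1\le\theta^2/(4k^2)$ by (4.2). $\square$

The function in Theorem 2.3 is

$$f(G):=2\,c\big(\sqrt{G/\pi}\big).\tag{4.6}$$

## 5. Discrete-time evolutions

From now on we are in the setting of Theorem 2.3. We fix $T<T_*$ and $I=[0,a_1]$ with $a(T)<a_1<a_*(\gamma)$. The function $k(p):=k(\gamma,p)$ does not vanish on $[0,a_*(\gamma))$. Replacing $W$ by $-W$ if necessary, we assume that it is positive. Then $0<\min_Ik\le\max_Ik<k_c$.

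The objects $E_h$, $R$, and $\sigma$ refer to the path $\gamma_\varepsilon$. By Proposition 3.1, uniformly for $p\in I$,

$$\Big|\sigma(s)-\frac{k(p)}{\sqrt{s-p}}\Big|\le C+\frac{o(1)}{\sqrt{s-p}}\qquad\text{as }\varepsilon\to0.\tag{5.1}$$

The *step problem with data* $(h,V,v_0)$, where $|h|\le1$ and $V\ge0$, is the minimisation of

$$\frac12\int_\Omega|\nabla u|^2dx+\int_{-4}^\ell g_\varepsilon\big(V+|[u]-v_0|\big)\,ds\quad\text{in }\mathscr A(\gamma_\varepsilon,h).$$

It depends on $V$ only through $V\wedge\theta_\varepsilon$. We say that it is *located in* $[p,q]$ if $V\ge\theta_\varepsilon$ on $(-4,p)$ and $V=v_0=0$ on $(q,\ell)$. In this case it is equivalent to the minimisation in $X_p$ of

$$F(v):=E_h(v)+\int_p^\ell g_\varepsilon(V+|v-v_0|)\,ds,$$

and we also call $v=[u]|_{(p,\ell)}$ a solution.

**Lemma 5.1.** *Along any subsequence, let $u_\varepsilon$ solve a step problem located in $[p_\varepsilon,q_\varepsilon]$, with load factor $h_\varepsilon\to h$ and with $p_\varepsilon,q_\varepsilon\to p\in I$. Then $u_\varepsilon\to hu_{\gamma,p}$ and $\nabla u_\varepsilon\to h\nabla u_{\gamma,p}$ in $L^2(\Omega)$. Moreover, $[u_\varepsilon]\to h[u_{\gamma,p}]$ in $L^3(-4,\ell)$, and $\int_{q_\varepsilon}^\ell g_\varepsilon(|[u_\varepsilon]|)\,ds\to0$.*

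*Proof.* Comparison with $h_\varepsilon u_{\gamma_\varepsilon,p_\varepsilon}$ gives

$$\frac12\int_\Omega|\nabla u_\varepsilon|^2dx+\int_{q_\varepsilon}^\ell g_\varepsilon(|[u_\varepsilon]|)\,ds\le h_\varepsilon^2\,\mathcal E(\gamma_\varepsilon,p_\varepsilon)+\kappa(q_\varepsilon-p_\varepsilon).$$

After the change of variables, a subsequence converges weakly to some $u\in\mathscr A(\gamma,h)$, and the jumps converge in $L^3$ and a.e. By Fatou's lemma, the value of (2.2) at $u$ is at most $h^2\mathcal E(\gamma,p)$. If $h=0$, this gives $u=0$. If $0<|h|\le1$, the value of (2.2) at $u/h$ is at most $\mathcal E(\gamma,p)$, so $u=hu_{\gamma,p}$ by subcriticality. The displayed inequality then forces the convergence of both energy terms. $\square$

**Barriers.** Let $\lambda\in(0,1]$, $\bar k\in(0,\lambda k_c)$, $q\in\mathbb R$, and $n\ge0$. Using the cell evolution with parameter $\bar k/\lambda$, define the *barrier*

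$$\bar Z(s):=\sqrt\varepsilon\,Z_n\big(\lambda^2(s-q)/\varepsilon\big),\qquad\Phi(s):=\sqrt\varepsilon\,w_{n+1}\big(\lambda^2(s-q)/\varepsilon\big).$$

Then $\Phi\le\bar k\varphi_{\beta(\Phi)}$. By a change of variables, for every $p\le q$ the restriction of $\Phi$ to $(p,\infty)$ minimises

$$\tfrac12Q_p(v)-\bar k\|v\|_*+\lambda^2\int_p^\infty\big(g_\varepsilon(\bar Z+v)-g_\varepsilon(\bar Z)\big)\,ds\quad\text{among }v\ge0.\tag{5.2}$$

**Lemma 5.2.** *For every $\eta\in(0,\frac12)$ there is $r=r(\eta)>0$ such that the following holds for all small $\varepsilon$. Let $p\in I$, and let $v$ solve a step problem with data $(h,V,v_0)$ located in $[p,p+r]$. Let $(\bar Z,\Phi)$ be a barrier with $q\ge p$ which vanishes beyond $p+r$. Then, on $(p,\ell)$:*

(i) *if $\lambda=1-\eta$, $\bar k\ge hk(p)+\eta$, $v_0\le\Phi$, and $(V-v_0)\wedge\theta_\varepsilon\le\bar Z$, then $v\le\Phi$;*

(ii) *if $\lambda=1$, $\bar k\le k(p)-\eta$, $h=1$, $v_0=0$, $v\ge0$, and $\bar Z\wedge\theta_\varepsilon\le V$, then $v\ge\Phi$.*

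*Proof.* Let $\delta>0$, to be chosen in terms of $\eta$. By Lemma 5.1 and a contradiction argument, there is $r\le\delta^2\wedge(\ell-a_1)/2$ such that, for small $\varepsilon$, all the solutions under consideration satisfy

$$\|v\|_*+\int_{p+r}^\ell g_\varepsilon(|v|)\,ds\le\delta.\tag{5.3}$$

We may also assume that the term $o(1)$ in (5.1) is at most $\delta$.

(i) Set $z:=(v-\Phi)_+$ and $\Delta:=\int\big(g_\varepsilon(\bar Z+\Phi+z)-g_\varepsilon(\bar Z+\Phi)\big)ds$. Test (5.2) with $\Phi+\lambda z$, divide by $\lambda$, and use the monotonicity of $g$. This gives

$$Q_p(\Phi,z)\ge\bar k\|z\|_*-\lambda\big(\tfrac12Q_p(z)+\Delta\big).$$

We now estimate $F(v)-F(v\wedge\Phi)$, which is nonpositive. By submodularity, the term $Q_p$ contributes at least $Q_p(\Phi,z)+\frac12Q_p(z)$. The term $R$ contributes $R(v-z/2,z)\ge-C\delta\|z\|_*$. On $\{z>0\}$ the cohesive integrand changes by

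$$g_\varepsilon(V-v_0+\Phi+z)-g_\varepsilon(V-v_0+\Phi),$$

so by concavity the cohesive term contributes at least $\Delta$. Using (5.1) for the load term, we obtain

$$\eta\big(\tfrac12Q_p(z)+\Delta\big)+(\eta-C\delta)\|z\|_*\le C\int_{p+r}^\ell z\,ds.\tag{5.4}$$

Let $S:=\{s>p+r:z>\theta_\varepsilon\}$. Beyond $p+r$ we have $\bar Z=\Phi=0$, so $\Delta\ge\int_{p+r}^\ell g_\varepsilon(z)\,ds\ge\kappa|S|$. Also $\kappa|S|\le\delta$ by (5.3). Outside $S$ we use $z\le\theta_\varepsilon g_\varepsilon(z)/\kappa$, and on $S$ we use the Sobolev inequality $\|z\|_{L^4}^2\le CQ_p(z)$. Thus

$$\int_{p+r}^\ell z\,ds\le\frac{\theta_\varepsilon}\kappa\Delta+CQ_p(z)^{1/2}|S|^{3/4}\le C\big(\sqrt\varepsilon+\delta^{1/4}\big)\big(Q_p(z)+\Delta\big).$$

If $\delta$ and $\varepsilon$ are small, (5.4) gives $z=0$.

(ii) Set $z:=(\Phi-v)_+$. Then $z\le\Phi$, so $z$ vanishes beyond $p+r$. Also $\|\Phi\|_*\le Cr$. Submodularity, concavity, (3.9), and (5.1) give

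$$0\le F(v\vee\Phi)-F(v)\le\tfrac12Q_p(\Phi)-\tfrac12Q_p(\Phi-z)+\int\big(g_\varepsilon(\bar Z+\Phi)-g_\varepsilon(\bar Z+\Phi-z)\big)ds-(k(p)-C\delta)\|z\|_*.$$

By (5.2), the right-hand side is at most $(\bar k-k(p)+C\delta)\|z\|_*\le(C\delta-\eta)\|z\|_*$. Hence $z=0$. $\square$

**The monotone window.** Fix $\eta_0\in(0,\frac12)$ such that $\max_Ik+\eta_0<(1-\eta_0)k_c$. By (3.3), (3.9), and (5.1), we can choose $r_0\le r(\eta_0)$, with $a_1+r_0<a_*(\gamma)$, so that for $p\in I$ and small $\varepsilon$:

- $\sigma>0$ on $(p,p+r_0)$;
- $Q_p+R$ is submodular on the functions which vanish beyond $p+r_0$.

Let $\Psi_q$ be the function $\Phi$ with parameters $\lambda=1-\eta_0$, $\bar k=\max_Ik+\eta_0$, $q$, and $n=0$. The corresponding $\bar Z$ is $Y_q$. The function $\Psi_q$ is nondecreasing in $q$, and

$$0\le\Psi_q(s)\le C\sqrt{(q+C\varepsilon-s)_+}.\tag{5.5}$$

Consider a step problem with data $(1,V,0)$, located in $[p,q]$ with $p\in I$ and $q\le p+r_0/2$. Lemma 5.2(i) applies to $v$ and, changing the sign of the load, to $-v$. Hence $|v|\le\Psi_q$, and $v$ is supported in the window. There, replacing $v$ by $|v|$ lowers $F$ strictly unless $v\ge0$. Thus

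$$0\le v\le\Psi_q\quad\text{on }(p,\ell).\tag{5.6}$$

A *reduced evolution* starting from $Z^0$ is a finite sequence $(u^n,Z^n)$ such that

$$u^n\text{ solves the step problem with data }(1,Z^{n-1},0),\qquad Z^n=Z^{n-1}+2|[u^n]|.$$

**Proposition 5.3.** *Uniformly over all reduced evolutions starting from $Y_0$, and over $n\le2T/\varepsilon$,*

$$|\alpha(Z^n)-a(\varepsilon n/2)|+|\beta(Z^n)-a(\varepsilon n/2)|\to0.$$

*Proof.* Fix $\eta\le\eta_0\wedge\frac12\min_Ik$, and put

$$c^-(p):=c(k(p)-\eta),\qquad c^+(p):=(1-\eta)^{-2}\,c\Big(\frac{k(p)+\eta}{1-\eta}\Big).$$

*Step 1: evolutions starting from $Y_p$.* For $p\in I$, consider the barriers with $q=p$ and with $(\lambda,\bar k)$ equal to $(1,k(p)-\eta)$ or to $(1-\eta,k(p)+\eta)$. Call their first components $\bar Z_n^-$ and $\bar Z_n^+$. By (4.5) there is $d\in(0,\eta)$, independent of $p$, such that for small $\varepsilon$ and $\varepsilon n\le d$ these barriers vanish beyond $p+(r(\eta)\wedge r_0)/8$.

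Let $Z^n$ be any reduced evolution starting from $Y_p$. By induction, (5.6) and Lemma 5.2 give $\bar Z^-_n\wedge\theta_\varepsilon\le Z^n$ and $Z^n\wedge\theta_\varepsilon\le\bar Z_n^+$. Hence, for $\varepsilon n\le d$,

$$p+\varepsilon n\,c^-(p)-C\varepsilon\le\alpha(Z^n)\le\beta(Z^n)\le p+\varepsilon n\,c^+(p)+C\varepsilon,\qquad\beta(Z^n)\le p+r_0/8.\tag{5.7}$$

*Step 2: comparison.* Now let $Z^n$ start from $Y_0$. Suppose that $\alpha:=\alpha(Z^m)$ and $\beta:=\beta(Z^m)$ belong to $I$ and that $\beta-\alpha\le r_0/4$. We construct reduced evolutions $Z^{n,-}$ from $Y_\alpha$ and $Z^{n,+}$ from $Y_\beta$ such that

$$Z^{n,-}\wedge\theta_\varepsilon\le Z^{m+n},\qquad Z^{m+n}\wedge\theta_\varepsilon\le Z^{n,+},\tag{5.8}$$

for $\varepsilon n\le d$, as long as $Z^{m+n}$ is defined.

These relations hold for $n=0$. If they hold for $n$, then by (5.7) the next three step problems are located in $[\alpha,\alpha+r_0/2]$. Let $v$ be the solution chosen by the given evolution, and let $v^\pm$ be any solutions of the other two problems. By (5.6), all three are nonnegative and supported in the window. By submodularity and (4.1), $v\wedge v^-$ and $v\vee v^+$ also solve the two auxiliary problems. Choosing these solutions gives (5.8) for $n+1$.

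*Step 3: iteration.* Let $\Theta(s):=\int_0^sds'/c(k(s'))$, so that $\Theta(a(\varepsilon n/2))=\varepsilon n$ by (4.6). From (5.7), (5.8), and the continuity of $c$ and $k$ we get, for $\varepsilon n\le d$,

$$\Theta(\beta(Z^{m+n}))\le\Theta(\beta(Z^m))+(1+\mu)\varepsilon n+C\varepsilon,\qquad\Theta(\alpha(Z^{m+n}))\ge\Theta(\alpha(Z^m))+(1-\mu)\varepsilon n-C\varepsilon,$$

where $\mu=\mu(\eta)\to0$ as $\eta\to0$. We apply these inequalities on consecutive blocks of $\lfloor d/\varepsilon\rfloor$ steps. The number of blocks is bounded as $\varepsilon\to0$. Hence, as long as the assumptions of Step 2 hold at the start of each block,

$$\varepsilon n-2\mu T-o(1)\le\Theta(\alpha(Z^n))\le\Theta(\beta(Z^n))\le\varepsilon n+2\mu T+o(1).$$

Since $r_0$ does not depend on $\eta$, for small $\eta$ and $\varepsilon$ these bounds imply the assumptions of Step 2 for the next block. They therefore hold for all $n\le2T/\varepsilon$. We conclude by letting $\varepsilon\to0$ and then $\eta\to0$. $\square$

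**Reduction of a half-cycle to one step.** We return to the evolution $(u_j,V_j)$ and set

$$u^n:=(-1)^{n-1}u_{j_n},\qquad Z^{-1}:=Z^0:=Y_0,\qquad Z^n:=Z^{n-1}+2|[u^n]|.$$

**Proposition 5.4.** *For small $\varepsilon$, the sequence $(u^n,Z^n)_{n\le2T/\varepsilon}$ is a reduced evolution, and*

$$V_{j_n}\wedge\theta_\varepsilon=\big(Z^{n-1}+|[u^n]|\big)\wedge\theta_\varepsilon.\tag{5.9}$$

*Moreover, let $n+1\le2T/\varepsilon$ and $q:=\beta(Z^n)$, and let $p\in I$ satisfy $q-r_0/2\le p\le\alpha(Z^{n-1})$. Then, on $(p,\ell)$, the functions $v_j:=(-1)^n[u_j]$, $j_n\le j\le j_{n+1}$, are nondecreasing in $j$ and satisfy $|v_j|\le\Psi_q$.*

*Proof.* We argue by induction, assuming that the first assertion holds up to $n$. By Proposition 5.3, a point $p$ as in the statement exists. We multiply the displacements and the loads of the half-cycle $n+1$ by $(-1)^n$, and we keep the notation $h_j$. Thus $h_j$ increases strictly up to $1$.

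Put $w:=[u^n]|_{(p,\ell)}$, so that $v_{j_n}=-w$. By (5.6), $0\le w\le\Psi_q$; for $n=0$ we have $w=0$. By (5.9), we may replace $V_{j_n}$ by $Z^n-w$ on $(p,\ell)$ without changing the subsequent problems.

*Step 1: the jumps increase.* We prove by induction on $j$ that

$$-w\le v_{j-1}\le v_j\le\Psi_q,\qquad V_j=Z^n+v_j.$$

Since $V_{j-1}-v_{j-1}=Z^n\le Y_q$, Lemma 5.2(i) gives $v_j\le\Psi_q$. Let $q':=\beta(\Psi_q)\le q+C\varepsilon$. Then $V_{j-1}+v_{j-1}\le Y_{q'}$ and $-v_{j-1}\le\Psi_{q'}$, so the same lemma gives $-v_j\le\Psi_{q'}$. Hence $v_j$ is supported in the window.

Let $F_j$ be the functional minimised by $v_j$, and put $z:=(v_{j-1}-v_j)_+$. Submodularity and $F_j(v_j\vee v_{j-1})\ge F_j(v_j)$ give

$$F_j(v_{j-1}-z)\le F_j(v_{j-1}).$$

On the other hand, by the triangle inequality, $v_{j-1}$ solves the step problem with data $(h_{j-1},V_{j-1},v_{j-1})$. Therefore

$$F_j(v_{j-1}-z)-F_j(v_{j-1})\ge(h_j-h_{j-1})\int\sigma z\,ds.$$

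Since $\sigma>0$ in the window, $z=0$. The formula for $V_j$ follows.

*Step 2: the intermediate steps can be omitted.* Let $\mathcal C$ be the set of $v\in X_p$ which are supported in the window and satisfy $v\ge-w$. Put

$$\mathcal F_h(v):=E_h(v)+\int_p^\ell g_\varepsilon(Z^n+v)\,ds.$$

We claim that $v_j$ minimises $\mathcal F_{h_j}$ in $\mathcal C$. For $j=j_n$, this follows from the stability just recalled. Suppose that it holds for $j-1$, and let $v\in\mathcal C$. As $h_j>h_{j-1}$ and $\sigma>0$, we have $\mathcal F_{h_j}(v\wedge v_{j-1})\ge\mathcal F_{h_j}(v_{j-1})$. By submodularity,

$$\mathcal F_{h_j}(v)\ge\mathcal F_{h_j}(v\vee v_{j-1})=F_j(v\vee v_{j-1})\ge F_j(v_j)=\mathcal F_{h_j}(v_j).$$

This proves the claim.

*Step 3: the previous slip is fully reversed.* Let $\bar v:=v_{j_{n+1}}$ and $z:=(w-\bar v)_+\le2w$. We show that $z=0$; this is obvious if $n=0$. For $n\ge1$, the function $w$ solves the step problem with data $(1,Z^{n-1},0)$. Compare it with $w-tz$ and let $t\downarrow0$. Since $E_1$ is quadratic and $Z^{n-1}+w=Z^n-w$, we obtain

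$$E_1(w-z)-E_1(w)\ge\int g_\varepsilon'(Z^n-w)\,z\,ds+\tfrac12(Q_p+R)(z).$$

As $w-z\ge-w$, concavity gives

$$g_\varepsilon(Z^n+w)-g_\varepsilon(Z^n+w-z)\le g'_\varepsilon(Z^n-w)\,z.$$

By Step 2 and submodularity, we conclude that

$$0\ge\mathcal F_1(\bar v)-\mathcal F_1(\bar v\vee w)\ge\mathcal F_1(w-z)-\mathcal F_1(w)\ge\tfrac12(Q_p+R)(z).$$

Hence $z=0$ and $\bar v\ge w\ge0$.

By (5.6), the solutions of the step problem with data $(1,Z^n,0)$ are nonnegative elements of $\mathcal C$. On such elements its functional equals $\mathcal F_1$. Therefore $\bar v$ is one of these solutions. Since $V_{j_{n+1}}=Z^n+\bar v$, the first assertion holds for $n+1$. $\square$

## 6. Proof of the main result

The properties of the function $f$ in (4.6) were proved in Proposition 4.2.

*Proof of Theorem 2.3(i).* Let $j$ belong to the half-cycle $n+1$, with $t_j\le T$. By (5.9) and the monotonicity of $V_j$,

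$$\alpha(Z^{n-1})\le\alpha(V_{j-1})\le\alpha(V_j)\le\beta(V_j)\le\beta(Z^{n+1}).$$

By Propositions 5.3 and 5.4, all these numbers equal $a(t_j)+o(1)$, uniformly in $j$. The step problem solved by $u_j$ is located in $[\alpha(Z^{n-1}),\beta(Z^{n+1})]$. Lemma 5.1, applied along arbitrary subsequences, gives the uniform convergence of the gradients. $\square$

*Proof of Theorem 2.3(ii).* Recall that $k>0$. Let $K\subset(0,a(T))$ be a compact set on which $\tau(\gamma,\cdot)>0$. We prove that $\omega'=-M$ a.e. on $K$. The case $\tau<0$ is symmetric, and the theorem follows since $K$ and $T<T_*$ are arbitrary.

*Step 1: the first variation.* Consider a step $j$ of the half-cycle $n+1$ such that $t_j\le T$ and

$$b^-:=\beta(V_{j-1})<b^+:=\beta(V_j).$$

Put $u:=(-1)^nu_j$, $h:=(-1)^nh_j$, and $\psi:=\chi[u]$. By (5.9), $\beta(Z^n)\le b^-$. By Proposition 5.4 and (5.5), $b^+\le\beta(Z^n)+C\varepsilon$ and $\psi\ge0$ beyond $b^-$. By the definition of $b^+$,

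$$\mathfrak m(s_0):=\int_{s_0}^\infty\psi\,ds>0\qquad\text{for every }s_0\in(b^-,b^+).$$

All potentials and kernels now refer to $\gamma_\varepsilon$, whose tangent angle is $\omega_\varepsilon$. Write $U:=U_\psi$. The function $\hat u:=u-U$ is bounded in $L^1$, and it is harmonic in a ball $2B$ of fixed radius centred at $\gamma_\varepsilon(b^-)$.

Let $\varpi$ be a Lipschitz function which vanishes to the left of $b^-$ and is constant to the right of $b^+$. Let $\gamma^t$ be the extension of $\gamma_0$ with tangent angle $\omega_\varepsilon+t\varpi$. Denote by $\nu^t$, $\rho^t$, and $U^t$ the corresponding normal, kernel, and potential of $\psi$. Take $\zeta_1\in C_c^\infty(B)$ equal to $1$ on $\frac12B$, and set

$$u^t:=u+\zeta_1(U^t-U).$$

This is an admissible displacement for $\gamma^t$. Its jump is $[u]$ as a function of $s$, so the cohesive energy does not change.

To compute the change of elastic energy, take $\phi\in C_c^\infty(\mathbb R^2)$ equal to $\hat u$ in $B$. The function $e^t:=(1-\zeta_1)(U^t-U)$ is smooth, and $\|\nabla e^t\|_{L^2(\mathbb R^2)}=O(t)$. The change takes place inside $B$, so it equals

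$$\frac12\int_{\mathbb R^2}|\nabla(U^t+\phi-e^t)|^2dx-\frac12\int_{\mathbb R^2}|\nabla(U+\phi)|^2dx.$$

The fields $\nabla U^t$ and $\nabla U$ are divergence free in the plane, so they are orthogonal to $\nabla\phi$ and $\nabla e^t$. Since $\Delta\phi=0$ in $B$, we have

$$-\int\nabla\phi\cdot\nabla e^t\,dx=\int\Delta\phi\,(U^t-U)\,dx.$$

By Green's formula and (3.7), the change of energy is therefore

$$-\frac12\iint(\rho^t-\rho)(s,s')\,\psi(s)\psi(s')\,ds\,ds'-\int_{b^-}^{b^+}\big(\nabla\hat u(\gamma^t)\cdot\nu^t-\nabla\hat u(\gamma_\varepsilon)\cdot\nu\big)\psi\,ds+O(t^2).$$

For $s'<s$, differentiation at $t=0$ gives

$$\partial_t\rho^t(s,s')=-\frac1{2\pi}\int_{s'}^s\varpi'(s_0)\operatorname{Im}\big(N(s,s')(1-2\Lambda)\big)\,ds_0,\qquad\Lambda:=\frac{\gamma_\varepsilon(s)-\gamma_\varepsilon(s_0)}{\gamma_\varepsilon(s)-\gamma_\varepsilon(s')}.$$

We have $|\Lambda|\le C$ and $|\operatorname{Im}\Lambda|\le C(s-s')$. Hence

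$$|\operatorname{Im}(N(1-2\Lambda))|\le C/(s-s').\tag{6.1}$$

The same bound holds for small $t\ne0$, which justifies differentiation under the integral. Moreover, $\partial_t\nu^t=-\varpi\gamma_\varepsilon'$ at $t=0$. By Fubini's theorem, the derivative of the energy at $t=0$ is $\int\varpi'(s_0)\,m(s_0)\,ds_0$, where

$$m(s_0)=\int_{s_0}^{b^+}\psi(s)\Big(\nabla\hat u(\gamma_\varepsilon(s))\cdot\gamma_\varepsilon'(s)+O(\varepsilon)+\frac1{2\pi}\int_{-2}^{s_0}\operatorname{Im}\big(N(1-2\Lambda)\big)\psi(s')\,ds'\Big)ds.\tag{6.2}$$

The term $O(\varepsilon)$ comes from $D^2\hat u$ and the displacement of the curve; it does not depend on $\varpi$.

Let $S\subset(b^-,b^+)$ be measurable, and choose $\varpi'=-(M+\omega_\varepsilon')1_S$. By the assumption on $\mathcal G$, the curve $\gamma^t$ is admissible in (2.1) when $\varepsilon$ and $t>0$ are small. Hence $\int_S(M+\omega'_\varepsilon)\,m\,ds_0\le0$. Since $S$ is arbitrary,

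$$\omega_\varepsilon'=-M\quad\text{a.e. on }\{s_0\in(b^-,b^+):m(s_0)>0\}.\tag{6.3}$$

*Step 2: the sign of $m$.* Fix a small $h_*>0$. We claim that, for small $\varepsilon$, we have $m(s_0)>0$ whenever $h\ge h_*$ and $s_0\in K\cap(b^-,b^+)$. It is enough to consider a sequence of such configurations with $s_0\to\bar s\in K$ and $h\to\bar h\ge h_*$, and to prove that

$$m(s_0)/\mathfrak m(s_0)\to\bar h\,\tau(\gamma,\bar s).\tag{6.4}$$

By Lemma 5.1, $\psi\to\bar h\chi[u_{\gamma,\bar s}]$ in $L^1$. The harmonic functions $\hat u$ converge near $\gamma(\bar s)$, with their derivatives, to $\bar h$ times the function $\hat u$ of (3.10).

Fix a small $\delta>0$. For $s'<s_0-\delta$ and $s\in(s_0,b^+)$ we have $\Lambda\to0$ uniformly. Thus, if the inner integral in (6.2) is restricted to $s'<s_0-\delta$, the bracket converges uniformly in $s$. Its limit is $\bar h$ times the right-hand side of (3.10), with the integral stopped at $\bar s-\delta$. By (6.1), it remains to prove that

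$$\Sigma:=\int_{s_0}^{b^+}\psi(s)\int_{s_0-\delta}^{s_0}\frac{|\psi(s')|}{s-s'}\,ds'\,ds\le\big(C\sqrt\delta+o(1)\big)\,\mathfrak m(s_0).\tag{6.5}$$

Apply Proposition 5.4 with $p=\bar s-d$, where $d>0$ is small and fixed, and take $\delta<d/4$. By (5.5),

$$|\psi(s)|\le C\sqrt{(s_0+C\varepsilon-s)_+}\quad\text{for }s>\bar s-d.$$

Since $g_\varepsilon$ is Lipschitz, minimality gives $|\partial_\nu u|\le g'(0)/\sqrt\varepsilon$ on the curve. By (3.7), $|A\psi|\le C/\sqrt\varepsilon$ near $\bar s$. The rescaled function $\tilde\psi(x):=\varepsilon^{-1/2}\psi(s_0+\varepsilon x)$ therefore satisfies $\int|\tilde\psi|(1+x^2)^{-1}dx\le C$, and both $\tilde\psi$ and $A\tilde\psi$ are bounded on bounded intervals. By interior regularity, it is bounded in $C^{1/2}$ on bounded intervals. Using this estimate for $|s-s'|\le\varepsilon$ and the pointwise bound for $|s-s'|>\varepsilon$, we get

$$|\psi(s)-\psi(s')|\le C|s-s'|^{1/2}\qquad\text{for }s\ge s_0,\ s'\ge s_0-\delta.\tag{6.6}$$

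Consequently,

$$\Sigma\le C\sqrt\delta\,\mathfrak m(s_0)+\int_{s_0}^{b^+}\psi(s)^2\,|\log(s-s_0)|\,ds.$$

Let $\mu:=\sup_{s\ge s_0}\psi$. Then $0<\mu\le C\sqrt\varepsilon$, and (6.6) gives $\mathfrak m(s_0)\ge\mu^3/C$. We split the last integral at $s-s_0=\mu^4$ and bound it by

$$4\mu|\log\mu|\,\mathfrak m(s_0)+C\mu^6|\log\mu|=o(\mathfrak m(s_0)).$$

This proves (6.5). Letting $\varepsilon\to0$ and then $\delta\to0$, we obtain (6.4) and the claim.

*Step 3: growth at small loads is negligible.* In the half-cycle $n+1$, the steps with $h\le h_*$ come first. We apply Lemma 5.2(i) to them successively, with

$$\eta=h_*,\qquad\bar k=(1+\max_Ik)\,h_*,\qquad p=\alpha(Z^{n-1}),\qquad q=\beta(Z^n),$$

and with the barrier $\bar Z=Y_q$. This is allowed for small $\varepsilon$: indeed $q-p\to0$ uniformly, $v_{j_n}\le0$, and $V_{j-1}-v_{j-1}=Z^n$ as in the proof of Proposition 5.4. We obtain $v_j\le\Phi$. The last estimate of Proposition 4.2 gives $\beta(\Phi)\le q+Ch_*^2\varepsilon$.

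Hence these steps advance $\beta(V_j)$ by at most $Ch_*^2\varepsilon$ in each half-cycle. Up to time $T$, their total advance is at most $Ch_*^2$.

By part (i), for small $\varepsilon$ the intervals $(b^-,b^+)$ cover $K$ up to finitely many points. By (6.3) and Steps 2 and 3, we have $\omega'_\varepsilon=-M$ on $K$ outside a set of measure at most $Ch_*^2$. Since $\omega_\varepsilon'\rightharpoonup\omega'$ weakly$^*$ in $L^\infty$,

$$\int_K(M+\omega')\,ds=\lim_{\varepsilon\to0}\int_K(M+\omega_\varepsilon')\,ds\le Ch_*^2.$$

The integrand is nonnegative and $h_*$ is arbitrary, so $\omega'=-M$ a.e. on $K$. $\square$
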